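\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Wt}{\operatorname{Wt}}
\newcommand{\SSYT}{\operatorname{SSYT}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\threeone}{\ensuremath{(\mathbf{3}+\mathbf{1})}}

\title{Macdonald weights for cylindric $P$-tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
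For a natural unit interval order $P$, we attach to each $P$-tableau an explicit product of rational functions in $q$ and $t$, and prove that the resulting generating function is the $P$-analog of a skew Macdonald function. For a shape with $r$ columns, only cylindric $P$-tableaux survive along a curve on which $q^rt^d=1$. This deforms Siegl's formula for $P$-cylindric Schur functions and extends it to chromatic quasisymmetric functions. The same identity specializes to the Schur expansions of Gasharov and Shareshian--Wachs and to Hikita's $e$-expansion, and its weights are nonnegative on a region joining these cases.
\end{abstract}

\maketitle

\section{Introduction}

The chromatic quasisymmetric function of a graph $G$ on $[N]=\{1,\dots,N\}$ is
\[
X_G(\bx;\tau)=\sum_\kappa \tau^{\operatorname{des}(\kappa)}\prod_{v}x_{\kappa(v)},
\]
where $\kappa$ runs over proper colorings and $\operatorname{des}(\kappa)$ counts the edges $v<w$ with $\kappa(v)>\kappa(w)$. At $\tau=1$ it is Stanley's chromatic symmetric function \cite{Stanley}. Shareshian and Wachs \cite{SW} showed that it is symmetric when $G$ is the incomparability graph of a natural unit interval order $P$, so we may write
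\[
X_{\inc(P)}(\bx;\tau)=\sum_\nu c^P_\nu(\tau)\,e_\nu(\bx).
\]
They also expanded it in Schur functions, refining Gasharov's count of $P$-tableaux \cite{Gasharov}. Hikita \cite{Hikita} wrote $c^P_\nu(\tau)$ as a sum of rational functions that are nonnegative for $\tau>0$. By a reduction of Guay-Paquet \cite{GP}, this proved the Stanley--Stembridge conjecture \cite{SS} for all \threeone-free posets. A recent preprint \cite{OpenAI} proves that $c^P_\nu(\tau)\in\mathbb{N}[\tau]$.

We use the language of $P$-analogs from \cite{Hwang,BEPS,Siegl}. Let $q,t$ be indeterminates and, throughout, put
\[
\tau=t/q.
\]
Write $v\sim w$ if $v$ and $w$ are distinct and incomparable in $P$. Let $\mathcal{U}_P$ be the $\mathbb{Q}(q,t)$-algebra generated by $u_1,\dots,u_N$, where $u_wu_v=\tau u_vu_w$ if $v<w$ and $v\sim w$, and all other pairs of generators commute. It has the basis $\bu^\bm=u_1^{m_1}\cdots u_N^{m_N}$. As we recall in \S\ref{s prelim}, the elements
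\[
e_k^P(\bu)=\sum_{v_1<_P\cdots<_Pv_k}u_{v_1}\cdots u_{v_k}
\]
commute. The \emph{$P$-analog} $f^P(\bu)$ of a symmetric function $f$ is its image under the homomorphism $e_k\mapsto e_k^P(\bu)$. The coefficient of $u_1\cdots u_N$ in $m_\nu^P(\bu)$ is $c^P_\nu(\tau)$.

Siegl \cite{Siegl} proposed studying $f^P(\bu)$ for functions $f$ intermediate between Schur functions and monomial symmetric functions. He proved that at $\tau=1$ the $P$-analog of a cylindric Schur function enumerates cylindric $P$-tableaux. The inequalities he deduced now follow from Hikita's theorem, but the tableau formula does not, and we know of no version of it that keeps track of $\tau$.

We prove a tableau formula for the $P$-analog of every skew Macdonald function (Theorem \ref{main theorem}). Along a suitable curve in the $(q,t)$-plane it becomes a sum over cylindric $P$-tableaux in which $\tau$ is arbitrary. Siegl's formula is the point $q=t$ of this curve, and his theorem for all \threeone-free posets follows (Remark \ref{r three one}). At other values of $(q,t)$ we obtain the formulas of Gasharov, Shareshian--Wachs, and Hikita. We also obtain nonnegative formulas for a continuous family of symmetric functions running from $s_\lambda$ all the way to $m_\lambda$ (Corollaries \ref{c real} and \ref{c jack}).

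The closest earlier result is the Macdonald expansion of $X_{\inc(P)}(\bx;\tau)$ by Griffin, Mellit, Romero, Weigl, and Wen \cite{GMRWW}, which also specializes to Hikita's formula. There $\tau$ is one of the two Macdonald parameters. Here it is their ratio, and this choice is what puts the theorems of Gasharov and Siegl on the line $q=t$. A link between Hikita's formula and $P$-tableaux was observed in \cite{Siegl2}. As in \cite{Hikita}, our proof rests on the modular law \cite{GP,AN}. Rational factors like those in Lemma \ref{l edges} also occur in the formula of \cite{BHMPS} for LLT polynomials.

\section{$P$-Macdonald functions are sums over $P$-tableaux}

\subsection{Preliminaries}\label{s prelim}

A \emph{natural unit interval order} is a poset $P$ on $[N]$ in which $v<_Pw$ implies $v<w$, and
\begin{equation}\label{e nuio}
v'\le v<_Pw\le w' \quad\text{implies}\quad v'<_Pw'.
\end{equation}
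Inequality signs without a subscript, and the words smaller and larger, refer to the usual order on integers. Up to isomorphism these are the posets that are \threeone-free and $(\mathbf{2}+\mathbf{2})$-free. It is immediate from \eqref{e nuio} that
\begin{equation}\label{e square}
v\not>_P y<_Pw \quad\text{or}\quad v<_Py\not>_Pw \qquad\text{implies}\qquad v<w.
\end{equation}

The cell $(i,j)$ of a skew shape $\lambda/\mu$ lies in row $i$ and column $j$, with rows numbered downward. Thus column $j$ occupies the rows $\mu'_j<i\le\lambda'_j$. A \emph{$P$-array} is a filling $A\colon\lambda/\mu\to P$ with $A(i,j)<_PA(i+1,j)$ for all vertically adjacent cells. It is a \emph{$P$-tableau} if in addition $A(i,j)\not>_PA(i,j+1)$ for all horizontally adjacent cells, and it is \emph{standard} if it is a bijection. Let $\SSYT_P(\lambda/\mu)$ be the set of $P$-tableaux. We put $\bu^A=\bu^\bm$, where $m_v$ is the number of entries equal to $v$.

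Let $P_\bm$ be the natural unit interval order obtained by replacing each $v$ with $m_v$ consecutive, pairwise incomparable copies. Write $[k]_\tau=1+\tau+\dots+\tau^{k-1}$ and $[\bm]!=\prod_v[m_v]_\tau!$. Expand a product $e^P_{\alpha_1}(\bu)\cdots e^P_{\alpha_k}(\bu)$, and in each term distribute the copies of $v$ in all ways among the factors containing $u_v$. This shows that $[\bm]!$ times the coefficient of $\bu^\bm$ is the coefficient of $\bx^\alpha$ in $X_{\inc(P_\bm)}(\bx;\tau)$. That function is symmetric, so the $e_k^P(\bu)$ commute. Moreover, for $f=\sum_\nu a_\nu m_\nu$,
\begin{equation}\label{e coefficient}
[\bm]!\,\langle\bu^\bm\rangle f^P(\bu)=\sum_\nu a_\nu\, c_\nu^{P_\bm}(\tau),
\end{equation}
where $\langle\bu^\bm\rangle$ extracts a coefficient. Indeed, this holds for $f=e_\alpha$ because the transition matrix from $e$ to $m$ is symmetric.

\subsection{The formulas of Siegl and Macdonald}

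Let $r=\lambda_1$. We call $\lambda/\mu/d$ a \emph{cylindric shape} if $d\ge\max(\lambda'_1-\lambda'_r,\ \mu'_1-\mu'_r)$. A $P$-tableau $T$ of shape $\lambda/\mu$ is \emph{cylindric} if
\[
T(i,r)\not>_PT(i+d,1)
\]
whenever both cells exist. Equivalently, its periodic extension, defined by $T(i-d,j+r)=T(i,j)$, is a $P$-tableau on an infinite skew shape. Let $\CT_P(\lambda/\mu/d)$ be the set of cylindric $P$-tableaux. For the total order on $\mathbb{Z}_{>0}$, their generating function is the cylindric Schur function $s_{\lambda/\mu/d}(\bx)$. At $\tau=1$ the $u_v$ commute, and $P$-analogs make sense for every finite poset.

\begin{theorem}[Siegl \cite{Siegl}]\label{t Siegl}
If $P$ is \threeone-free and $\tau=1$, then
\[
s^P_{\lambda/\mu/d}(\bu)=\sum_{T\in\CT_P(\lambda/\mu/d)}\bu^T.
\]
\end{theorem}

Since the letter $P$ is taken, we write $M_{\lambda/\mu}(\bx;q,t)$ for Macdonald's symmetric function $P_{\lambda/\mu}(\bx;q,t)$.

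\begin{theorem}[{Macdonald \cite[VI, (6.13), (6.24), (7.13$'$)]{Macdonald}}]\label{t Macdonald}
The function $M_{\lambda/\mu}(\bx;q,t)$ is the weighted sum of $\bx^T$ over semistandard Young tableaux $T$ of shape $\lambda/\mu$, in which each horizontal strip $\beta/\alpha$ of equal entries contributes the factor
\[
\prod\frac{(1-q^{j-c+1}t^{\alpha'_c-\alpha'_j-1})(1-q^{j-c-1}t^{\alpha'_c-\alpha'_j})}
{(1-q^{j-c}t^{\alpha'_c-\alpha'_j})(1-q^{j-c}t^{\alpha'_c-\alpha'_j-1})}.
\]
The product is over all $c<j$ such that the strip meets column $j$ but not column $c$.
\end{theorem}

\subsection{Weighted $P$-tableaux}

From now on $P$ is a natural unit interval order unless stated otherwise.

\begin{defin}\label{d weight}
Let $A$ be a $P$-array of shape $\lambda/\mu$. A \emph{pair} $(b,c)$ of $A$ consists of a cell $b=(i,j)$ and a column index $1\le c<j$ such that the entry $v=A(b)$ does not occur in column $c$. Column $c$ may be empty. For such a pair put
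\[
h=\mu'_c+\#\{\text{entries of column $c$ smaller than $v$}\},\qquad a=j-c,\qquad l=h-i,
\]
and
\begin{align*}
U(b,c)&=\begin{cases}
1&\text{if column $c$ has an entry $w\sim v$ with $w<v$},\\[2pt]
\dfrac{1-q^{a+1}t^{l}}{1-q^{a}t^{l+1}}&\text{otherwise},
\end{cases}\\[4pt]
L(b,c)&=\begin{cases}
\tau&\text{if column $c$ has an entry $w\sim v$ with $w>v$},\\[2pt]
\dfrac{1-q^{a-1}t^{l+1}}{1-q^{a}t^{l}}&\text{otherwise}.
\end{cases}
\end{align*}
The \emph{weight} of $A$ is $\wt(A)=\prod_{(b,c)}U(b,c)L(b,c)$.
\end{defin}

If $P$ is a total order, then the second case always applies, and $\wt$ is the weight in Theorem \ref{t Macdonald}.

For a cylindric shape $\lambda/\mu/d$, let $\zeta=e^{2\pi\sqrt{-1}/(r+d)}$, let $\rho$ be an indeterminate, and consider the specialization
\begin{equation}\label{e curve}
q=\zeta\rho^{-d},\qquad t=\zeta\rho^{r},\qquad\text{so that}\qquad q^rt^d=1,\qquad \tau=\rho^{r+d}.
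\end{equation}
No denominator in Definition \ref{d weight} vanishes under \eqref{e curve}. Indeed, suppose that $0<a<r$ and $q^at^k=1$. Comparing powers of $\rho$ gives $rk=da$. Then $0<a+k<r+d$, so $q^at^k=\zeta^{a+k}\neq1$, a contradiction. We may therefore define the \emph{cylindric Macdonald function} $M_{\lambda/\mu/d}(\bx;\rho)$ as the specialization \eqref{e curve} of $M_{\lambda/\mu}(\bx;q,t)$. Macdonald's Pieri rule is known to truncate at such parameters; see \cite{vDV}.

\begin{theorem}\label{main theorem}
Let $P$ be a natural unit interval order.
\begin{enumerate}
\item[(i)] For every skew shape $\lambda/\mu$,
\[
M^P_{\lambda/\mu}(\bu;q,t)=\sum_{T\in\SSYT_P(\lambda/\mu)}\wt(T)\,\bu^T.
\]
\item[(ii)] For every cylindric shape $\lambda/\mu/d$, under the specialization \eqref{e curve},
\[
M^P_{\lambda/\mu/d}(\bu;\rho)=\sum_{T\in\CT_P(\lambda/\mu/d)}\wt(T)\,\bu^T.
\]
At $\rho=1$ every weight in this sum equals $1$, and $M_{\lambda/\mu/d}(\bx;1)=s_{\lambda/\mu/d}(\bx)$.
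\end{enumerate}
\end{theorem}

Extracting the coefficient of $u_1\cdots u_N$ with \eqref{e coefficient} gives a statement about the $e$-expansion of $X_{\inc(P)}(\bx;\tau)$.

\begin{corollary}\label{c e coefs}
If $M_{\lambda/\mu}=\sum_\nu a_\nu(q,t)\,m_\nu$, then
\[
\sum_\nu a_\nu(q,t)\,c^P_\nu(t/q)=\sum_{T}\wt(T),
\]
where $T$ runs over the standard $P$-tableaux of shape $\lambda/\mu$. Under \eqref{e curve}, the sum may be restricted to the cylindric ones.
\end{corollary}

\begin{exmp}\label{ex path}
Let $P$ be the order on $[3]$ whose only relation is $1<_P3$. Then $X_{\inc(P)}=[3]_\tau e_3+\tau e_{21}$. There are four standard $P$-tableaux of shape $(3)$, with weights
\begin{gather*}
\wt(123)=\frac{(1-t)^2(1-qt)(1-q^3)}{(1-q)^2(1-q^2)(1-q^2t)},\qquad
\wt(321)=\tau^2\,\frac{(1-q^2/t)(1-q^3/t)}{(1-q)(1-q^2)},\\
\wt(132)=\wt(213)=\tau\,\frac{(1-t)(1-q^2/t)}{(1-q)^2}.
\end{gather*}
Their sum is $[3]_\tau+\tau\frac{(1-t)(1-q^3)}{(1-q)(1-q^2t)}$, and the fraction here is the coefficient of $m_{21}$ in $M_{(3)}$. For $d=0$ the specialization \eqref{e curve} has $q^3=1$. This removes $123$, the only one of the four that is not cylindric, and the other three weights add up to $c^P_3(\tau)=[3]_\tau$.
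\end{exmp}

\begin{remark}
The hypothesis on $P$ is needed even to define the left sides in Theorem \ref{main theorem}. Let $P$ be any poset on $[N]$ in which $v<_Pw$ implies $v<w$. Suppose $v<_Pw$, and let $y$ be incomparable to both. The monomial with support $\{v,y,w\}$ has coefficient $\tau^k$ in $e^P_1e^P_2$ and $\tau^{2-k}$ in $e^P_2e^P_1$, where $k$ of the elements $v,w$ are smaller than $y$. So if $e_1^P$ and $e_2^P$ commute, then $v<y<w$ for all such triples, and this implies \eqref{e nuio}.
\end{remark}

\section{Proof of Theorem \ref{main theorem}}

We show that the weighted count of standard $P$-arrays obeys the modular law, and then determine which weights vanish.

Three natural unit interval orders $P_0,P_1,P_2$ on $[n]$ form a \emph{modular triple} if there are elements $p,p+1$, incomparable in all three, and a third element $s$ such that:
\begin{enumerate}
\item the orders agree except for the relations between $s$ and $\{p,p+1\}$;
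\item every element outside $\{p,p+1,s\}$ is incomparable to both or neither of $p,p+1$;
\item $s$ is incomparable to neither of $p,p+1$ in $P_0$, only to the one nearer to $s$ in $P_1$, and to both in $P_2$.
\end{enumerate}
A function $Z$ satisfies the \emph{modular law} if $\tau Z(P_0)-(1+\tau)Z(P_1)+Z(P_2)=0$ for every modular triple.

\begin{theorem}[{Abreu--Nigro \cite[Theorems 1.1 and 1.2]{AN}}]\label{t AN}
The function $P\mapsto X_{\inc(P)}(\bx;\tau)$ satisfies the modular law. A function on natural unit interval orders that takes values in a $\mathbb{Q}(\tau)$-algebra and satisfies the modular law is determined by its values on those $P$ for which $\inc(P)$ is a disjoint union of complete graphs.
\end{theorem}

Fix $\lambda/\mu$, with $n$ cells. To avoid dividing by zero, we give each column its own indeterminate $y_j$ and put $z(i,j)=y_jt^{-i}$ for all $i\in\mathbb{Z}$. For a pair $(b,c)$ as in Definition \ref{d weight}, let $\xi=z(i,j)/z(h,c)$. Define $\Wt(A)$ in the same way as $\wt(A)$, but with the fractions in $U$ and $L$ replaced by
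\begin{equation}\label{e generic}
\frac{1-q\xi}{1-t\xi}\qquad\text{and}\qquad\frac{1-\tau\xi}{1-\xi},
\end{equation}
respectively. Setting $y_j=q^j$ turns $\xi$ into $q^at^l$ and $\Wt(A)$ into $\wt(A)$. No denominator vanishes in the process, since $a\ge1$. In a bijective filling, $z_v$ denotes the value of $z$ at the cell containing $v$.

Columns are chains, so by \eqref{e nuio} an entry $w\sim v$ of column $c$ must lie in row $h$ if $w<v$, and in row $h+1$ if $w>v$. For a standard array this gives
\begin{equation}\label{e neighbor}
z_v/z_w=\xi\quad\text{if }w<v,\qquad\qquad z_v/z_w=t\xi\quad\text{if }w>v.
\end{equation}

The first lemma reduces the theorem to standard arrays.

\begin{lemma}\label{l copies}
Let $A$ be a $P$-array with $\bu^A=\bu^\bm$. Let $A'$ be a standard $P_\bm$-array that becomes $A$ when each copy is replaced by its original. Then
\begin{equation}\label{e copies}
\Wt(A')=\Wt(A)\prod\frac{z_v-\tau z_w}{z_v-z_w},
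\end{equation}
where the product is over all $v<w$ that are copies of the same element. The sum of $\Wt(A')$ over all such $A'$ is $[\bm]!\,\Wt(A)$.
\end{lemma}

\begin{proof}
Let $(b,c)$ be a pair of $A'$ and put $v=A'(b)$. If column $c$ contains no copy of the same element as $v$, then $(b,c)$ is also a pair of $A$ and has the same factors there. Otherwise column $c$ contains exactly one such copy $w$, and its other entries are comparable to $v$. By \eqref{e neighbor}, the pair contributes
\[
\frac{1-\tau\xi}{1-\xi}=\frac{z_w-\tau z_v}{z_w-z_v}\quad\text{if }w<v,
\qquad\quad
\tau\,\frac{1-q\xi}{1-t\xi}=\frac{z_v-\tau z_w}{z_v-z_w}\quad\text{if }w>v.
\]
Two copies of an element lie in different columns, so they arise in this way from exactly one pair. This proves \eqref{e copies}.

The arrays $A'$ are obtained by distributing the copies of each element arbitrarily among its cells in $A$. The last assertion therefore follows from the identity \cite[III, (1.4)]{Macdonald}
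\[
\sum_{\pi\in S_k}\ \prod_{v<w}\frac{z_{\pi(v)}-\tau z_{\pi(w)}}{z_{\pi(v)}-z_{\pi(w)}}=[k]_\tau!\,.\qedhere
\]
\end{proof}

Next we isolate the dependence of the weight on $P$.

\begin{lemma}\label{l edges}
Let $P$ be a natural unit interval order on $[n]$. Let $A\colon\lambda/\mu\to[n]$ be a bijection that increases down columns in the usual order, and let $B(A)$ be $\Wt(A)$ computed for the total order on $[n]$. Then
\[
B(A)\prod_{v<w,\ v\sim w}\frac{z_v-tz_w}{z_v-qz_w}=
\begin{cases}\Wt(A)&\text{if $A$ is a $P$-array},\\0&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
The denominators are nonzero because $q$, $t$, and the $y_j$ are independent. If $A$ is not a $P$-array, then some $v$ lies directly above some $w\sim v$. In that case $z_v=tz_w$ and the product vanishes.

Suppose $A$ is a $P$-array. Then each edge of $\inc(P)$ joins an entry $v=A(b)$ to an entry $w$ in a column $c$ to its left. By \eqref{e neighbor}, the factor of this edge is
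\[
\frac{z_w-tz_v}{z_w-qz_v}=\frac{1-t\xi}{1-q\xi}\quad\text{if }w<v,
\qquad\quad
\frac{z_v-tz_w}{z_v-qz_w}=\tau\,\frac{1-\xi}{1-\tau\xi}\quad\text{if }w>v.
\]
The pair $(b,c)$ contributes both fractions in \eqref{e generic} to $B(A)$, and it carries at most one edge of each kind. An edge of the first kind turns the first fraction into $1$, and an edge of the second kind turns the second fraction into $\tau$. The result is $\Wt(A)$.
\end{proof}

\begin{lemma}\label{l modular}
The sum of $\Wt(A)$ over the standard $P$-arrays $A$ of shape $\lambda/\mu$ satisfies the modular law as a function of $P$.
\end{lemma}

\begin{proof}
Let $P_0,P_1,P_2$ be a modular triple with elements $p,p+1,s$. By Lemma \ref{l edges}, we must show that
\begin{equation}\label{e modular}
\sum_A\Wt(A)\big(\tau-(1+\tau)\eta_1+\eta_1\eta_2\big)=0.
\end{equation}
Here $A$ runs over the standard $P_0$-arrays, $\Wt$ is computed for $P_0$, and $\eta_k$ is the factor of the edge added in passing from $P_{k-1}$ to $P_k$. Put $z=z_p$ and $z'=z_{p+1}$. Then
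\begin{align*}
\eta_1&=\frac{z'-\tau\gamma}{z'-\gamma},&\eta_2&=\frac{z-\tau\gamma}{z-\gamma},&\gamma&=qz_s,&&\text{if }s>p+1,\\
\eta_1&=\frac{\gamma-\tau z}{\gamma-z},&\eta_2&=\frac{\gamma-\tau z'}{\gamma-z'},&\gamma&=z_s/q,&&\text{if }s<p.
\end{align*}
In both cases, expanding gives
\[
\tau-(1+\tau)\eta_1+\eta_1\eta_2=\frac{(1-\tau)\,\gamma\,(z'-\tau z)}{(z-\gamma)(z'-\gamma)}.
\]

In $P_0$ the elements $p$ and $p+1$ are two copies of one element of a smaller natural unit interval order. Exchanging them is thus a fixed-point-free involution on standard $P_0$-arrays. It exchanges $z$ with $z'$ and fixes $\gamma$. By \eqref{e copies}, we have $\Wt(A)=C\,(z-\tau z')/(z-z')$, where $C$ is unchanged by the involution. The term of $A$ in \eqref{e modular} is therefore
\[
C\cdot\frac{(1-\tau)\,\gamma\,(z-\tau z')(z'-\tau z)}{(z-\gamma)(z'-\gamma)}\cdot\frac1{z-z'},
\]
and the involution reverses its sign.
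\end{proof}

We now return to $y_j=q^j$.

\begin{lemma}\label{l vanish}
Let $A$ be a $P$-array of shape $\lambda/\mu$.
\begin{enumerate}
\item[(i)] If $A$ is not a $P$-tableau, then $\wt(A)=0$.
\item[(ii)] If $\lambda/\mu/d$ is a cylindric shape and $A$ is a $P$-tableau that is not cylindric, then $\wt(A)=0$ under \eqref{e curve}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $j$ such that $A(i,j-1)>_PA(i,j)$ for some $i$, and take the smallest such $i$. Put $b=(i,j)$, $v=A(b)$, and $c=j-1$. The entries of column $c$ from row $i$ downward are all $>_Pv$. If $(i-1,c)$ is a cell, then so is $(i-1,j)$, and $A(i-1,c)\not>_PA(i-1,j)<_Pv$. Hence $A(i-1,c)<v$ by \eqref{e square}. Whether or not $(i-1,c)$ is a cell, $(b,c)$ is thus a pair with $h=i-1$, and the second case of $L$ applies. Since $a=1$ and $l=-1$, we get $L(b,c)=0$.

(ii) We have $r\ge2$, because one-column tableaux are cylindric. Take the largest $i$ with $A(i,r)>_PA(i+d,1)$, and put $b=(i,r)$ and $v=A(b)$. The entries of column $1$ from row $i+d$ upward are all $<_Pv$. If $(i+d+1,1)$ is a cell, then so is $(i+1,r)$, because $\lambda'_r\ge\lambda'_1-d$. In that case $v<_PA(i+1,r)\not>_PA(i+d+1,1)$, so $v<A(i+d+1,1)$ by \eqref{e square}. Thus $(b,1)$ is a pair with $h=i+d$, and the second case of $U$ applies. Since $a=r-1$ and $l=d$, the numerator of $U(b,1)$ is $1-q^rt^d$.
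\end{proof}

In each fraction of Definition \ref{d weight}, the monomials in the numerator and denominator have the same total degree in $q$ and $t$. We call it the \emph{degree} of the fraction. It is $a+l+1$ for $U$ and $a+l$ for $L$.

\begin{lemma}\label{l degree}
Every fraction occurring in the weight of a $P$-tableau $T$ has degree at least $1$. If $T\in\CT_P(\lambda/\mu/d)$, then every such fraction has degree at most $r+d-1$.
\end{lemma}

\begin{proof}
A skew shape contains every position that lies weakly southeast of one of its cells and weakly northwest of another. So by \eqref{e square}, the entries of $T$ increase along each diagonal from northwest to southeast. Let $(b,c)$ be a pair, with $b=(i,j)$ and $v=T(b)$.

If $i-a>\mu'_c$, then $(i-a,c)$ is a cell on the diagonal of $b$, and its entry is smaller than $v$. Hence in all cases $h\ge i-a$, that is, $a+l\ge0$. Suppose equality holds. Then $(h+1,c)$ is a cell with an entry $w>v$, and it lies on the diagonal of the cell $(i,j-1)$. Thus $w\le T(i,j-1)\not>_Pv$, and \eqref{e nuio} gives $w\sim v$. So $L(b,c)=\tau$, and no fraction of degree $0$ occurs.

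Now let $T$ be cylindric, extend it periodically, and put $k=r-a\ge1$. Column $j+k$ of the extension is column $c$ moved up by $d$ rows. Since $\mu'_c\le\mu'_j+d<i+d$, each position of column $c$ in rows $i+d,\dots,h$ is a cell with entry smaller than $v$. The position $(i+d+k,c)$ corresponds to $(i+k,j+k)$, which lies on the diagonal of $b$. Therefore $h\le i+d+k-1$, that is, $a+l\le r+d-1$. Suppose equality holds. Then $w=T(h,c)$ is smaller than $v$ and appears at $(i+k-1,j+k)$, on the diagonal of the cell $(i,j+1)$. Thus $v\not>_PT(i,j+1)\le w$, and \eqref{e nuio} gives $w\sim v$. So $U(b,c)=1$, and no fraction of degree $r+d$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Write $M_{\lambda/\mu}=\sum_\nu a_\nu m_\nu$. For a natural unit interval order $Q$ on $[n]$, put
\[
Z(Q)=\sum_{A}\wt(A),\qquad Z'(Q)=\sum_\nu a_\nu c^Q_\nu(\tau),
\]
where $A$ runs over the standard $Q$-arrays of shape $\lambda/\mu$. For every $P$ and every $\bm$ with sum $n$, Lemmas \ref{l copies} and \ref{l vanish}(i) and equation \eqref{e coefficient} give
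\begin{equation}\label{e compare}
Z(P_\bm)=[\bm]!\sum_{\substack{T\in\SSYT_P(\lambda/\mu)\\ \bu^T=\bu^\bm}}\wt(T),
\qquad\quad
Z'(P_\bm)=[\bm]!\,\langle\bu^\bm\rangle M^P_{\lambda/\mu}(\bu;q,t).
\end{equation}
To prove (i), it therefore suffices to show that $Z=Z'$.

Both functions satisfy the modular law, by Lemma \ref{l modular} and Theorem \ref{t AN}. If $\inc(Q)$ is a disjoint union of complete graphs, then $Q=P_\bm$ for a total order $P$. For a total order, $f^P(\bu)=f(u_1,\dots,u_N)$ in commuting variables, so the two quantities in \eqref{e compare} agree by Theorem \ref{t Macdonald}. Hence $Z=Z'$ by Theorem \ref{t AN}.

The coefficients of each $m^P_\nu(\bu)$ lie in $\mathbb{Z}[\tau]$, so we may apply \eqref{e curve} to the identity in (i). Lemma \ref{l vanish}(ii) then gives the identity in (ii). At $\rho=1$ we have $q=t=\zeta$ and $\tau=1$. By Lemma \ref{l degree}, each fraction in the weight of a cylindric $P$-tableau becomes $(1-\zeta^k)/(1-\zeta^k)$ with $0<k<r+d$. So the weight is regular at $\rho=1$ and equals $1$ there. Applying this to total orders gives $M_{\lambda/\mu/d}(\bx;1)=s_{\lambda/\mu/d}(\bx)$.
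\end{proof}

\section{Special Cases}

We begin with two known cases. Let $\inv(T)$ count the pairs of cells with entries $v\sim w$ in which the larger entry lies further left. Put $t=\tau q$ and let $q\to0$. By Lemma \ref{l degree} every fraction tends to $1$, so $\wt(T)\to\tau^{\inv(T)}$ and $M_{\lambda/\mu}\to s_{\lambda/\mu}$. Theorem \ref{main theorem}(i) becomes
\[
s^P_{\lambda/\mu}(\bu)=\sum_{T\in\SSYT_P(\lambda/\mu)}\tau^{\inv(T)}\bu^T,
\]
which for $\mu=\varnothing$ is the Schur expansion of Shareshian and Wachs \cite{SW}.

At $t=1$ we have $M_\lambda=m_\lambda$ \cite[VI, (4.14)]{Macdonald}, and the two fractions become $[a+1]_q/[a]_q$ and $[a-1]_q/[a]_q$. Corollary \ref{c e coefs} then expresses $c^P_\lambda(1/q)$ as a sum of terms that are nonnegative for all $q>0$. Up to reversing the labels of $P$ and other conventions, this is Hikita's formula \cite{Hikita}.

The weights remain nonnegative between these two cases.

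\begin{corollary}\label{c real}
If $0<q\le t<1$, then $\wt(T)>0$ for every $P$-tableau $T$.
\end{corollary}

\begin{proof}
By Lemma \ref{l degree}, every monomial $q^mt^k$ in a fraction has $m\ge0$ and $m+k\ge1$. Hence $q^mt^k=(q/t)^mt^{m+k}<1$.
\end{proof}

Putting $t=q^\theta$ and letting $q\to1$ turns $M_{\lambda/\mu}$ into the skew Jack function with parameter $1/\theta$ \cite[VI.10]{Macdonald}, which we denote by $J_{\lambda/\mu}(\bx;\theta)$. It satisfies $J_\lambda(\bx;1)=s_\lambda$ and $J_\lambda(\bx;0)=m_\lambda$. In this limit $\tau=1$, so we are in the commuting setting of \cite{Siegl}.

\begin{corollary}\label{c jack}
For $0\le\theta\le1$,
\[
J^P_{\lambda/\mu}(\bu;\theta)=\sum_{T\in\SSYT_P(\lambda/\mu)}\bu^T\,
\prod\frac{a+1+l\theta}{a+(l+1)\theta}\,\prod\frac{a-1+(l+1)\theta}{a+l\theta}.
\]
The first product is over the pairs of $T$ to which the second case of $U$ applies, and the second is over those to which the second case of $L$ applies. Every factor is nonnegative.
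\end{corollary}

\begin{proof}
We have $(1-q^mt^k)/(1-q)\to m+k\theta=m(1-\theta)+(m+k)\theta$. By Lemma \ref{l degree} this is nonnegative for every numerator. It is positive for every denominator, since there $m\ge1$.
\end{proof}

For cylindric shapes, the corresponding range lies on the unit circle.

\begin{corollary}\label{c circle}
Let $0<\beta\le\alpha$ satisfy $r\alpha+d\beta=\pi$. Put $q=e^{2\alpha\sqrt{-1}}$, $t=e^{2\beta\sqrt{-1}}$, and $\sigma=e^{(\beta-\alpha)\sqrt{-1}}$. Then $\sigma^{-E}\wt(T)>0$ for every $T\in\CT_P(\lambda/\mu/d)$, where $E$ is the number of unordered pairs of cells with entries $v\sim w$.
\end{corollary}

\begin{proof}
Every monomial $q^mt^k$ in a fraction has $0\le m\le r$ and $0<m+k<r+d$. So the angle $m\alpha+k\beta=m(\alpha-\beta)+(m+k)\beta$ lies in $(0,\pi)$. The fraction in $U$ is therefore $\sigma^{-1}$ times a ratio of positive sines, and the fraction in $L$ is $\sigma$ times such a ratio. Each of the $E$ pairs of cells replaces one fraction in $U$ by $1$ or one fraction in $L$ by $\sigma^2$, and so multiplies the phase by $\sigma$.
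\end{proof}

The number $E$ depends only on $\bu^T$, and these values of $(q,t)$ are the points of \eqref{e curve} with $\rho=e^{2(\beta-\alpha)\sqrt{-1}/(r+d)}$. Thus Theorem \ref{main theorem}(ii) is free of cancellation along an arc that starts at Siegl's formula, where $\beta=\alpha$, and tends to the monomial case $t=1$.

For the shape $(r^k)/\varnothing/0$, a cylindric semistandard tableau has constant rows. It has no pairs, so $M_{(r^k)/\varnothing/0}(\bx;\rho)=m_{(r^k)}(\bx)$ for all $\rho$. Corollary \ref{c e coefs} now gives a $\tau$-analog of the formula of \cite{CHSS,Siegl} for rectangular coefficients.

\begin{corollary}\label{c rectangle}
Put $q=e^{2\pi\sqrt{-1}/r}$ and $t=q\tau$. Then $c^P_{(r^k)}(\tau)$ is the sum of $\wt(T)$ over the standard cylindric $P$-tableaux $T$ of shape $(r^k)/\varnothing/0$. Each term equals $1$ at $\tau=1$.
\end{corollary}

\begin{remark}\label{r three one}
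The case $\rho=1$ of Theorem \ref{main theorem}(ii) implies Theorem \ref{t Siegl} for all \threeone-free posets. We use the part listings of Guay-Paquet \cite[\S2]{GP}. Such a listing is a sequence of parts, each a single vertex on some level or a bipartite graph on two consecutive levels. We have $v<_Pw$ if $w$ is at least two levels above $v$, or if $w$ is one level above $v$ and either lies in a later part or is joined to $v$ within a part. The posets arising in this way are exactly the \threeone-free ones, and listings without bipartite parts give unit interval orders.

Replacing elements by copies reduces us to the coefficient of $\prod_v u_v$. We induct on the number of bipartite parts. Let one such part $H$, with lower side $V$ and upper side $W$, vary. Group the bijective fillings by the cell sets occupied by $V$ and $W$ and by all other entries, and consider a group in which every tableau condition not involving $H$ holds.

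Each remaining condition requires an edge between a $V$-cell and the $W$-cell below it, or a non-edge between a $W$-cell and the $V$-cell to its right. No two of these conditions share a cell. Otherwise the fourth corner $y$ of a $2\times2$ square in the periodic extension would satisfy $v\not>_Py<_Pv'$ with $v,v'\in V$, or $w<_Py\not>_Pw'$ with $w,w'\in W$. Both are impossible, since the elements of $V$ have the same strict lower set and those of $W$ have the same strict upper set.

By inclusion--exclusion, the number of standard cylindric $P$-tableaux is therefore a fixed linear combination of the numbers of $k$-edge matchings of $H$. The same holds for the coefficient of $\prod_vu_v$ in any product of the $e_j^P(\bu)$, where only vertical conditions occur. Hence it holds for the difference of the two sides of Theorem \ref{t Siegl}. By induction, this difference vanishes when $H$ is $K_{k,k}$ together with isolated vertices, because such a part can be listed one vertex at a time. The matching numbers of these graphs form an invertible triangular matrix, so the difference vanishes for every $H$.
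\end{remark}

\begin{remark}
Our weights are rational functions, so Theorem \ref{main theorem} does not yield the coefficientwise positivity of \cite{OpenAI}. A stronger result would be an explicit integer statistic on cylindric $P$-tableaux whose generating function is $s^P_{\lambda/\mu/d}(\bu)$ for all $\tau$. We have not found one. The statistic $\inv$ fails: on the three cylindric tableaux of Example \ref{ex path} it gives $2\tau+\tau^2$ instead of $1+\tau+\tau^2$.
\end{remark}

\end{document}
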